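\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cS}{\mathcal S}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Arbitrary rate functions for random matrix products]
{Arbitrary large deviation rate functions for the coefficients of random walks on the general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_n=g_n\cdots g_1$ be a product of i.i.d.\ invertible $d\times d$ matrices.
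Under the usual assumptions, the rate function of its coefficients is analytic and strictly convex above the Lyapunov exponent and slightly below it.
We prove that further down, convexity is the only local constraint.
For every $d\geq2$, every strictly decreasing convex function is, on a given compact interval and up to a translation of its graph, the rate function of the entries of $G_n$ for some finitely supported Zariski dense law.
For $d\geq3$, every convex function of $d-1$ variables occurs, up to a translation and an affine term, as the rate function of the singular values of such a walk on $SL(d,\R)$, in a region inside the open Weyl chamber.
This disproves a conjecture of Rush in every dimension, and answers Sert's question on strict convexity in the negative even away from the walls.
We also show that, for rational matrices, the negative moment exponents cannot be approximated by any algorithm.
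\end{abstract}

\subjclass[2020]{Primary 60F10, 60B15; Secondary 37D35, 37H15, 03D35}
\keywords{Products of random matrices; large deviations; coefficients; Cartan projection; phase transitions; undecidability}
\maketitle

\section{Introduction}

\subsection{Background and objectives}

Let $d\geq2$, let $(g_n)_{n\geq1}$ be independent random elements of $GL(d,\R)$ with law $\mu$, and put $G_n=g_n\cdots g_1$.
Suppose for this discussion that $\mu$ is finitely supported, strongly irreducible and proximal, and let $\lambda$ be its first Lyapunov exponent.
The large deviations of $G_n$ are governed by
\[
\Lambda(s)=\lim_{n\to\infty}\frac1n\log\E\|G_n\|^s,\qquad s\in\R,
\]
and by its Legendre transform $\Lambda^*$.
By the work of Le Page \cite{LeP82} and of Guivarc'h and Le Page \cite{GL16}, $\Lambda$ is analytic and strictly convex on $(-s_0,\infty)$ for some $s_0>0$.
On this interval the theory is as precise as for sums of independent random variables.
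After the results of Buraczewski and Mentemeier \cite{BM16} on the norm of a vector, Xiao, Grama and Liu \cite{XGL} obtained Bahadur--Rao--Petrov expansions for the coefficients.
In particular, for $s\in(-s_0,0)$, $q=\Lambda'(s)$, and nonzero $f\in(\R^d)^*$, $v\in\R^d$, they proved that
\begin{equation}\label{eq:BR}
\PP\big(\log|\langle f,G_nv\rangle|\leq nq\big)\sim\frac{C(s,f,v)}{\sqrt n}\,e^{-n\Lambda^*(q)} .
\end{equation}
Their upper tail expansion holds for all $s>0$, whereas \eqref{eq:BR} only covers a short interval to the left of $\lambda$.

What happens in the rest of the lower tail?
Sert \cite{Ser19} proved a large deviation principle on the whole range for the norm, and for the vector of singular values, and asked whether the rate function is strictly convex \cite[Question 1.10]{Ser19}.
Some loss of regularity is known to occur.
In the examples of D\'{\i}az, Gelfert and Rams \cite{DGR19} and of Mohammadpour and Quas \cite{MQ}, the function $\Lambda$ freezes: it becomes affine when $s$ is so negative that products with two comparable singular values dominate.
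For $SL(2,\R)$, Rush \cite{Rus26} identified the interval on which the transfer operators have a spectral gap on H\"older spaces.
He proposed that in general the singularities of $\Lambda$ come from the successive collisions of the top exponent with the other ones, and stated the following conjecture \cite[Conjecture 1.3]{Rus26}:
if $\mu$ is compactly supported and strongly irreducible and proximal in every exterior power, then $\Lambda$ is analytic except at $d-1$ points at most.

Our objective is to determine which local behaviours are possible outside the perturbative range.
We show that all those allowed by convexity occur, already for finitely supported Zariski dense laws.

\subsection{Brief overview of the main results}

Our first result states that, given a convex function $\phi$ and a compact set $\cS\subset(-\infty,0)$, there is a finitely supported Zariski dense law such that
\begin{equation}\label{eq:intro}
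\Lambda(s)=\phi(s)+q_*s-c_*,\qquad s\in\cS,
\end{equation}
for some constants $q_*,c_*$.
This holds in $GL(2,\R)$ and in $SL(d,\R)$ for every $d\geq3$.
Thus $\Lambda$ may have a dense set of corners in an interval, or be smooth and nowhere analytic there.
In our examples every entry of $G_n$ is comparable to $\|G_n\|$, so the rate function of the coefficients is arbitrary too.
Even where it is a parabola, the factor $n^{-1/2}$ of \eqref{eq:BR} may have to be replaced by one smaller than $e^{-h_n}$, for any prescribed $h_n=o(n)$.

Our second result shows that collisions of exponents are not the only source of singularities.
On $SL(d,\R)$, $d\geq3$, the joint rate function of the singular values can be an arbitrary convex function on a region where all singular values are exponentially separated.

These examples contain a real parameter in which $\phi$ is stored.
Our third result shows that rationality does not restore a tractable theory: no algorithm approximates $\Lambda(-1)$ for Zariski dense laws on $GL(4,\Q)$.
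For $s>0$ such an algorithm exists, by a theorem of Morris \cite{Mor16}.

The closest earlier statement of the type \eqref{eq:intro} that we know is due to Kucherenko and Quas \cite{KQ22}, who prescribe the pressure function of a continuous potential on a full shift.
There the potential is an infinite-dimensional datum, and H\"older potentials give analytic functions.
Here the data are finitely many matrices and their probabilities.

\section{Main results}

\subsection{Notation and conditions}

Put $\G=SL(d,\R)$ if $d\geq3$ and $\G=GL(2,\R)$ if $d=2$.
Let $\fa$ be the space of $y\in\R^d$ such that $\mathrm{diag}(e^{y_1},\ldots,e^{y_d})\in\G$.
For $1\leq k\leq d-1$ set
\[
\alpha_k(y)=y_k-y_{k+1},\qquad \omega_k(y)=y_1+\cdots+y_k .
\]
The open Weyl chamber is $\fa^{++}=\{y\in\fa:\alpha_k(y)>0\text{ for all }k\}$.
The Cartan projection $\kappa(g)\in\fa$ lists the logarithms of the singular values of $g$ in decreasing order, so that $\omega_k(\kappa(g))=\log\|\wedge^kg\|$.
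We write $G_n^{i,j}$ for the entries of $G_n$, and $\Gamma_\mu$ for the semigroup generated by the support of $\mu$.

The laws on $\G$ that we construct satisfy the following conditions.
\begin{itemize}
\item[\textbf{A1.}] The support of $\mu$ is finite and its masses are rational.
\item[\textbf{A2.}] $\Gamma_\mu$ is Zariski dense in $\G$ and contains a matrix whose eigenvalues have distinct moduli.
\item[\textbf{A3.}] There is $c>0$ such that every $k\times k$ minor of every $g\in\Gamma_\mu$ has modulus at least $c\|\wedge^kg\|$, for $1\leq k\leq d-1$.
\end{itemize}
Condition A2 implies strong irreducibility and proximality in every exterior power.
By A3, all minors of a given size have the same large deviations as the norm of the corresponding exterior power.

We use the following result of Sert \cite[Theorem 1.3 and Corollary 1.6]{Ser19}.
Under A1 and A2, the sequence $\frac1n\log\|G_n\|$ satisfies a large deviation principle with a convex rate function, and so does $\frac1n\kappa(G_n)$ when $d\geq3$.
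These variables are bounded.
By Varadhan's lemma, the rate functions are therefore $\Lambda^*$ and the Legendre transform $\Lambda_\fa^*$ of
\[
\Lambda_\fa(s)=\lim_{n\to\infty}\frac1n\log\E\, e^{s(\kappa(G_n))},\qquad s\in\fa^* .
\]

\subsection{Lower tail large deviations for coefficients}

\begin{theorem}\label{thm:pressure}
Let $d\geq2$, let $\phi:\R\to\R$ be convex, and let $\cS\subset(-\infty,0)$ be compact.
There are a law $\mu$ on $\G$ satisfying A1--A3 and constants $q_*,c_*$ such that
\[
\Lambda(s)=\phi(s)+q_*s-c_*\qquad\text{for all }s\in\cS .
\]
\end{theorem}

In particular, Rush's conjecture fails for every $d\geq2$.
The set $\cS$ may be as close to $0$ as we wish, so the number $s_0$ in \eqref{eq:BR} cannot be chosen independently of $\mu$.
The theorem says nothing about laws on $SL(2,\R)$, for which Rush states a separate conjecture.

The next theorem gives the corresponding statement for probabilities.

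\begin{theorem}\label{thm:coeff}
Let $d\geq2$.
Let $\psi:\R\to\R$ be convex and strictly decreasing on a neighbourhood of a compact interval $Q$, and let $h_n=o(n)$.
There are a law $\mu$ on $\G$ satisfying A1--A3 and constants $q_*,c_*,C$ such that, for all $q\in Q$ and $1\leq i,j\leq d$,
\begin{equation}\label{eq:coeffLDP}
\lim_{n\to\infty}\frac1n\log\PP\big(\log|G_n^{i,j}|\leq n(q_*+q)\big)=-\Lambda^*(q_*+q)=-\psi(q)-c_* ,
\end{equation}
and, for all $n\geq1$,
\begin{equation}\label{eq:coeffslow}
\PP\big(\log|G_n^{i,j}|\leq n(q_*+q)\big)\leq C\exp\big(-n\Lambda^*(q_*+q)-h_n\big).
\end{equation}
\end{theorem}

By \eqref{eq:coeffslow}, analyticity and strict convexity of the rate function near a point do not imply a Bahadur--Rao formula at that point.
They do not imply any rate of convergence in \eqref{eq:coeffLDP} either.

\subsection{Large deviations for singular values}

\begin{theorem}\label{thm:cartan}
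Let $d\geq3$, let $\psi:\fa\to\R$ be convex, and let $Q\subset\fa$ be compact.
There are a law $\mu$ on $SL(d,\R)$ satisfying A1--A3, a vector $x_*$ with $x_*+Q\subset\fa^{++}$, and an affine function $\ell$ such that
\[
\Lambda^*_\fa(x_*+x)=\psi(x)+\ell(x)\qquad\text{for all }x\in Q .
\]
\end{theorem}

A corner of $\Lambda$ at a freezing point produces an affine piece of the rate function which ends on a wall of the chamber; see the discussion in \cite{Rus26}.
Theorem \ref{thm:cartan} shows that strict convexity and differentiability can both fail with no connection to the walls.
For instance, $\Lambda^*_\fa$ can be affine on a ball contained in $\fa^{++}$ and strictly convex in a shell around that ball.

\subsection{Rational matrices}

For a finitely supported $\mu$, the logarithm of the lower spectral radius of its support is
\[
\lambda_{\min}=\inf_{n\geq1}\frac1n\log\min\{\|\gamma_n\cdots\gamma_1\|:\gamma_i\in\operatorname{supp}\mu\} .
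\]

\begin{theorem}\label{thm:undec}
There are a rational $p\in(0,1)$ and a finitely supported law $\mu_0$ on $GL(4,\Q)$, with rational masses and with $\Gamma_{\mu_0}$ Zariski dense in $GL(4,\R)$, with the following property.
No algorithm, given $g\in GL(4,\Q)$, computes $\Lambda(-1)$ with error at most $1$ for the law $(1-p)\mu_0+p\delta_g$.
The same is true for $\lambda_{\min}$.
\end{theorem}

Tsitsiklis and Blondel \cite{TB97} proved that the lower spectral radius of general rational matrices cannot be approximated.
Their argument rests on the existence of zero products, and does not apply to invertible matrices.

\subsection{Proof strategy}

We use strongly contracting matrices in general position.
As in the ping-pong estimates of Benoist \cite{Ben97}, the norm of a product is then close to the product of the norms.
We allow one exception.
The attracting direction of a matrix $A$ is placed so that the growth of $A^T$ is undone by a rare start letter followed by the first terms of one prescribed infinite sequence of letters, which we call the address.
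A related cancellation underlies the discontinuity of the lower spectral radius studied by Bochi and Morris \cite{BM15}.

For negative $s$, these cancelling blocks dominate the moments.
We choose the address so that the statistics of its prefixes wander through all the supporting lines of $\phi$; supporting lines are also the starting point in \cite{KQ22}.
Concatenating blocks would normally create entropy and smooth out $\phi$.
To prevent this we keep every prefix slightly suboptimal, which makes the renewal series of the blocks converge, as in Hofbauer's example \cite{Hof77}.

A single cancellation makes two singular values collide.
For Theorem \ref{thm:cartan} we therefore interlace two of them.
A block has three parts: the second cancels the first in $\R^d$, and the third cancels the second in $\wedge^2\R^d$.
The full block has separated singular values, and it is more advantageous than any of its parts.
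For Theorem \ref{thm:undec}, the address is generated by a machine whose memory is encoded in the coordinates of a vector, in the spirit of Paterson's encoding of words by matrices \cite{Pat70}.

The main technical point is to control all products and not only the intended ones.
This is done by the explicit formula of Proposition \ref{prop:formula}.

\section{Auxiliary results}

\subsection{Two elementary lemmas}

\begin{lemma}\label{lem:cone}
Let $T$ be an endomorphism of a Euclidean space, $f,v$ unit vectors and $\delta\in(0,1)$.
If $\langle f',Tv'\rangle\neq0$ whenever $|f'-f|\leq\delta$ and $|v'-v|\leq\delta$, then $|\langle f,Tv\rangle|\geq\delta^3\|T\|/2$.
\end{lemma}

\begin{proof}
A linear form with no zero on a ball of radius $\delta$ has modulus at least $\delta$ times its norm at the centre.
Hence $|\langle f,Tv\rangle|\geq\delta|Tv|$, and $2|Tv|\geq|\langle f',Tv\rangle|\geq\delta|T^*f'|$ for $|f'-f|\leq\delta$.
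The supremum of $|T^*f'|$ over these $f'$ is at least $\delta\|T\|$.
\end{proof}

\begin{lemma}\label{lem:zariski}
Let $G$ be $SL(d,\R)$ or $GL(d,\R)$, and let $O\subset G$ be an open set containing a matrix whose eigenvalues have distinct moduli.
Then $O$ contains finitely many rational matrices that generate a Zariski dense subsemigroup of $G$.
\end{lemma}

\begin{proof}
The Zariski closure of a subsemigroup is a group.
Choose finitely many rational matrices in $O$ for which this group has maximal dimension, and let $H$ be its Zariski identity component.
Adding a rational $g\in O$ does not change $H$.
So $g$ normalises $H$ and has a power in $H$.
These $g$ are Zariski dense in $G$, hence $H$ is normal.
If $H\neq G$, then either $H$ consists of scalar matrices, or $G=GL(d,\R)$ and $H=SL(d,\R)$.
The first case is excluded by a $g$ whose eigenvalues have distinct moduli, and the second by a $g$ with $|\det g|\neq1$.
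\end{proof}

\subsection{Frames in general position}

For $I\subset\{1,\ldots,d\}$ with $k$ elements, let $e_I$ be the corresponding basis vector of $\wedge^k\R^d$.
Write $v_I$ for the coordinates of $v\in\wedge^k\R^d$, and $y_I=\sum_{i\in I}y_i$ for $y\in\R^d$.
Set $I_k=\{1,\ldots,k\}$ and $I_k'=\{1,\ldots,k-1,k+1\}$.
Matrices act on $\wedge^k\R^d$ in the usual way.

Fix $r\in\{1,2\}$ with $r\leq d-1$, and an integer $J\geq1$.
We call $0,\ldots,r$ and $\infty$ the \emph{classes}.
For $1\leq X\leq r$, a set $I$ is \emph{$X$-movable} if $X\in I$ and $X+1\notin I$; in that case $I^+$ is obtained by replacing $X$ with $X+1$.
In $\wedge^k\R^d$ we attach two finite families to each class $X$.
\begin{itemize}
\item The \emph{outputs} of $X$ are $e_{I_k}$ and, if $X=k$, the vectors $je_{I_k}+e_{I_k'}$, $1\leq j\leq J$.
\item The \emph{tests} of $X$ are the coordinates $v\mapsto v_I$ and, if $1\leq X\leq r$, the forms $v\mapsto v_I-jv_{I^+}$, where $I$ is $X$-movable and $1\leq j\leq J$.
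\end{itemize}

\begin{lemma}\label{lem:frames}
There are matrices $P_X\in GL(d,\Q)$, one for each class, such that the following holds in $\wedge^k\R^d$ for every $1\leq k\leq d-1$.
\begin{enumerate}
\item Let $X\neq Y$, let $u$ be an output of $X$ and let $f$ be a test of $Y$.
Then $f(P_Y^{-1}P_Xu)\neq0$, with one exception: if $k\leq r$, then $(P_k^{-1}P_{k-1}e_{I_k})_{I_k}=0$.
\item If $k\leq r$, then $(P_k^{-1}P_{k-1}e_{I_k'})_{I_k}\neq0$.
\item For every output $u$ of $X$, all coordinates of $P_Xu$ are nonzero.
No test of $X$ vanishes at any of the vectors $P_X^{-1}e_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_l\subset GL(d)$ be the hypersurface on which the leading $l\times l$ minor vanishes.
It is irreducible, and is rationally parametrised over $\Q$ by solving for the entry $(l,l)$.
We take $P_0$ and $P_\infty$ as free parameters, together with $N_l=P_l^{-1}P_{l-1}\in Z_l$ for $1\leq l\leq r$.
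This gives the exception in (1).
Each remaining requirement says that a rational function of the parameters is nonzero.
So it suffices to show that none of these functions vanishes identically.
This is clear for (3), and for (1) when $X$ or $Y$ is $\infty$.

Outputs and tests are decomposable.
For nonzero decomposable $u$ and $f$, the function $N\mapsto f(Nu)$ is a minor of $N$ in suitable bases.
It is thus an irreducible polynomial, and it determines $k$ and, up to scalars, $u$ and $f$.
It vanishes on $Z_l$ only if it is proportional to the leading $l\times l$ minor.
This settles (2), and (1) for $(X,Y)=(l-1,l)$.

Similarly, $\det(N)f(N^{-1}u)$ is a complementary minor.
It vanishes on $Z_l$ only if $u$ is proportional to $e_{l+1}\wedge\cdots\wedge e_d$.
No output has this form, since outputs have a nonzero $I_k$-coordinate.
This settles $(X,Y)=(l,l-1)$.

Finally, for $\{X,Y\}=\{0,2\}$ we have to consider a minor of $N_2N_1$, in fixed bases.
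If it vanished identically then, for each $N_1\in Z_1$, it would be proportional, as a function of $N$, to the leading $2\times2$ minor of $NN_1^{-1}$.
The plane $N_1^{-1}\mathrm{span}(e_1,e_2)$ would then be independent of $N_1\in Z_1$.
The permutation matrices of $(1\,2)$ and $(1\,3)$ show that it is not.
\end{proof}

\section{A formula for the norms of all products}\label{sec:formula}

\subsection{The alphabet}\label{sec:alphabet}

Keep $r$, $J$ and the frames $P_X$.
Let $R$ be a large parameter and write $R^y=\mathrm{diag}(R^{y_1},\ldots,R^{y_d})$.
We consider a finite alphabet divided into classes.
A letter $c$ of class $X$ carries a vector $y_c\in\fa$, with $\alpha_k(y_c)\geq2$ for all $k$, and a matrix $g_c=P_XM_cP_X^{-1}\in\G$ of the following form.
\begin{itemize}
\item Class $0$ has one letter $A$, with $M_A=R^{y_A}$.
\item A class $X\in\{1,\ldots,r\}$ has one \emph{start letter} $*_X$ and at most $J$ other letters, called \emph{digits}.
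Here $M_c=R^{y_c}(\mathrm{Id}-j_cE_{X,X+1})$, where $E_{X,X+1}$ is the elementary matrix.
The digits have distinct values $j_c\in\{1,\ldots,J\}$, and $j_{*_X}$ is defined below.
\item In class $\infty$ we have $M_c=R^{y_c}u_c$, with $u_c$ in a small neighbourhood $\mathcal U$ of $\mathrm{Id}$ in $\G$.
\end{itemize}
We impose a parity condition. For $1\leq k\leq r$,
\begin{equation}\label{eq:parity}
\alpha_k(y_c)\text{ is }
\begin{cases}
\text{an even integer}&\text{if $c$ is a letter of class $k-1$ or a digit of class $k$,}\\
\text{an odd integer}&\text{if }c=*_k .
\end{cases}
\end{equation}

Let $1\leq X\leq r$ and let $c$ have class $X$.
If $I$ is not $X$-movable, then $(M_cv)_I=R^{(y_c)_I}v_I$.
If $I$ is $X$-movable, then $I^+$ is not, and $M_c$ acts on the ratio $x=v_I/v_{I^+}$ by
\begin{equation}\label{eq:affine}
x\longmapsto R^{\alpha_X(y_c)}(x-j_c).
\end{equation}

Each class $X\in\{1,\ldots,r\}$ is given an \emph{address} $c^0c^1c^2\cdots$, in which $c^0=*_X$ and the other letters are digits of that class.
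Define $\xi_0=0$ and
\[
\xi_i=\sum_{l\geq i}j_{c^l}\,R^{-\alpha_X(y_{c^i}+\cdots+y_{c^{l-1}})}\quad(i\geq1),
\qquad j_{*_X}=-\xi_1R^{-\alpha_X(y_{*_X})} .
\]
Then the map \eqref{eq:affine} of the letter $c^i$ sends $\xi_i$ to $\xi_{i+1}$, and
\begin{equation}\label{eq:xi}
\xi_i=j_{c^i}+O(1/R)\quad(i\geq0),\qquad j_{*_X}=O(1/R).
\end{equation}

\subsection{Statement and proof of the formula}

For a word $w=c_1\cdots c_n$, put $g_w=g_{c_n}\cdots g_{c_1}$ and $y(w)=y_{c_1}+\cdots+y_{c_n}$.
A \emph{run} is a maximal subword whose letters have the same class, except that each letter of class $\infty$ is a run by itself.
Let $N(w)$ be the number of runs.

For $1\leq k\leq r$, a \emph{$k$-junction} is a run $w'$ of class $k-1$ immediately followed by a run $w''$ of class $k$.
Its \emph{depth} is $D=\alpha_k(y(w'))$.
Its \emph{match} is $H=\alpha_k(y(\bar w))$, where $\bar w$ is the longest common prefix of $w''$ and the address of class $k$.
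By \eqref{eq:parity}, $D$ is even, while $H$ is odd if $w''$ begins with $*_k$ and is zero otherwise.
Define
\[
\chi_k(w)=\omega_k(y(w))-\sum_{k\text{-junctions of }w}\min(D,H),
\]
where the sum is empty for $k>r$.

\begin{proposition}\label{prop:formula}
There are $\mathcal U$, $R_0$ and $C_0$, depending only on $d$, $J$ and the frames, such that for $R\geq R_0$, every nonempty word $w$ and $1\leq k\leq d-1$,
\begin{equation}\label{eq:formula}
C_0^{-N(w)}R^{\chi_k(w)}\leq\|\wedge^kg_w\|\leq C_0^{N(w)}R^{\chi_k(w)} .
\end{equation}
Moreover, every $k\times k$ minor of $g_w$ has modulus at least $C_0^{-1}\|\wedge^kg_w\|$.
\end{proposition}

We first treat a single run.
In the rest of this section, $R$ is large and the constants in $O(\cdot)$ and $\asymp$ do not depend on $R$, the vectors $y_c$, the addresses or the words.

\begin{lemma}\label{lem:run}
Let $c_1\cdots c_n$ be a run of class $X\leq r$, and put $M=M_{c_n}\cdots M_{c_1}$ and $Y=y_{c_1}+\cdots+y_{c_n}$.
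Let $v\in\wedge^k\R^d$ be a unit vector.
\begin{enumerate}
\item If $|f(v)|\asymp1$ for all tests $f$ of $X$, then $|(Mv)_I|\asymp R^{Y_I}$ for all $I$.
\item Suppose that $X=k$, that $|v_{I_k}|\asymp R^{-D}$ for an even integer $D\geq2$, and that $|f(v)|\asymp1$ for all the other tests.
Then $|Mv|\asymp R^{\omega_k(Y)-\min(D,H)}$, where $H$ is the match of the run.
\end{enumerate}
In both cases the direction of $Mv$ is within $O(1/R)$ of that of an output of $X$.
\end{lemma}

\begin{proof}
Let $x_0,\ldots,x_n$ be an orbit of the maps \eqref{eq:affine} along the run.
We use the following remark:
\begin{equation}\label{eq:escape}
\text{if }|x_t-j_{c_{t+1}}|\gtrsim1,\quad\text{then}\quad
|x_n|\asymp R^{\alpha_X(y_{c_{t+1}}+\cdots+y_{c_n})}|x_t-j_{c_{t+1}}| .
\end{equation}
Indeed, in that case $|x_i|\gtrsim R^{i-t}$ for $i>t$, so the product of the factors $1-j_{c_{i+1}}/x_i$, $i>t$, lies in $[\frac12,2]$.

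(1) If $X=0$, or if $I$ is not $X$-movable, then $(Mv)_I=R^{Y_I}v_I$.
Otherwise $x_0=v_I/v_{I^+}$ satisfies $|x_0-j_{c_1}|\asymp1$, by the assumption and \eqref{eq:xi}.
Then \eqref{eq:escape} gives $|(Mv)_I|\asymp R^{\alpha_X(Y)+Y_{I^+}}=R^{Y_I}$.
Since $Y_I\leq Y_{I_k}-2$ for $I\neq I_k$, the direction of $Mv$ is within $O(1/R)$ of that of $e_{I_k}$.

(2) The argument just given still applies to every $I\neq I_k$.
Hence $|(Mv)_{I_k'}|\asymp R^{\omega_k(Y)-\alpha_k(Y)}$, and the coordinates other than $I_k,I_k'$ are smaller by a factor $O(1/R)$.
It remains to follow $x=v_{I_k}/v_{I_k'}$, starting from $|x_0|\asymp R^{-D}$.
Let $t$ be the length of the common prefix of the run and the address.
Then
\begin{equation}\label{eq:track}
x_t=\xi_t+R^Hx_0,\qquad |R^Hx_0|\asymp R^{H-D}.
\end{equation}
By parity, $|H-D|\geq1$.
So either $H<D$ and $x_t=j_{c^t}+O(1/R)$, or $H>D$ and $|x_t|\asymp R^{H-D}\geq R$.

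If $t=n$, this shows that the direction of $Mv$ is within $O(1/R)$ of that of $j_{c^n}e_{I_k}+e_{I_k'}$ or of $e_{I_k}$.
It also gives $|Mv|\asymp R^{\omega_k(Y)-H}\max(1,R^{H-D})$, as claimed.
If $t<n$, then $c_{t+1}\neq c^t$, so that $|x_t-j_{c_{t+1}}|\asymp\max(1,R^{H-D})$.
By \eqref{eq:escape} we get $|x_n|\asymp R^{\alpha_k(Y)-\min(D,H)}\geq R$, and both claims follow again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:formula}]
Take $v\in\wedge^k\R^d$ in a small fixed neighbourhood of some $e_I$.
We follow its image through the runs of $w$, expressing it in the frame $P_X$ during a run of class $X$.
We claim that each run, with vector $Y$, multiplies the norm by a factor $\asymp R^{\omega_k(Y)}$, or $\asymp R^{\omega_k(Y)-\min(D,H)}$ if it is the second run of a $k$-junction.
We also claim that it leaves the direction within $O(1/R)$ of an output of its class.

Suppose first that the run has class at most $r$ and is not the second run of a $k$-junction.
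There are finitely many outputs and tests.
So Lemma \ref{lem:frames}(1), or (3) for the first run, shows that the hypothesis of Lemma \ref{lem:run}(1) holds, with constants depending only on the frames and $J$.

Next consider the second run of a $k$-junction.
The preceding run has class $k-1$, so it was covered by Lemma \ref{lem:run}(1).
Up to a scalar, it ended at
\[
e_{I_k}+\theta e_{I_k'}+O(R^{-D-1}),\qquad|\theta|\asymp R^{-D}.
\]
By Lemma \ref{lem:frames}(1) and (2), the hypothesis of Lemma \ref{lem:run}(2) holds after the change of frame.

Finally, at the start of a run of class $\infty$, the $I_k$-coordinate is comparable to the norm.
This remains so after applying $u_c$ if $\mathcal U$ is small.
Applying $R^{y_c}$ then gives both claims, which are now proved by induction.

After the last run, Lemma \ref{lem:frames}(3) shows that $|f(g_wv)|\asymp|g_wv|$ for every linear form $f$ close to a coordinate.
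Therefore all entries of $\wedge^kg_w$ satisfy bounds of the form \eqref{eq:formula}, and so does its norm.
The last assertion follows from Lemma \ref{lem:cone}.
\end{proof}

\section{Proof of the realisation theorems}

\subsection{A general statement}

We treat two cases together.
\begin{itemize}
\item Case $r=1$, $d\geq2$.
Let $V\subset\fa$ be the line spanned by $(1,1)$ if $d=2$, and by $(1,1,-2,0,\ldots,0)$ if $d\geq3$.
A form $s\in\fa^*$ is \emph{admissible} if $s=-\tau_1\omega_1$ with $\tau_1>0$.
\item Case $r=2$, $d\geq3$.
Let $V=\fa$.
A form is \emph{admissible} if $s=-\sum_k\tau_k\omega_k$ with all $\tau_k>0$, $\tau_1<2\tau_2$ and $\tau_2<2\tau_1$.
\end{itemize}
For admissible $s$ the function $e^{s(\kappa(g))}$ is supermultiplicative.
Hence the limit $\Lambda_\fa(s)$ exists, also when $d=2$.

\begin{theorem}\label{thm:general}
Let $K\subset\R\times V$ be nonempty, compact and convex, and put
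\[
\phi(s)=\max_{(b,x)\in K}\big(b+s(x)\big).
\]
Let $\cS$ be a compact set of admissible forms and let $h_n=o(n)$.
There are a law $\mu$ satisfying A1--A3, a vector $x_*\in\fa$ and constants $c_*,C$ such that, for all $s\in\cS$ and $n\geq1$,
\[
\Lambda_\fa(s)=\phi(s)+s(x_*)-c_*,\qquad
\E\,e^{s(\kappa(G_n))}\leq Ce^{n\Lambda_\fa(s)-h_n}.
\]
If $r=2$, then $x_*$ can be taken to be an arbitrarily large multiple of a fixed vector of $\fa^{++}$.
\end{theorem}

\begin{proof}
Choose a concave, nondecreasing, $1$-Lipschitz function $h$ on $[0,\infty)$ with
\[
h(0)=0,\qquad h(t)=o(t),\qquad h(n)\geq\max(h_n,2\log n)-O(1).
\]
Such a function is subadditive.

\medskip
\emph{Step 1: the letters.}
Let $\varpi_k$ be the vector with zero sum such that $\alpha_l(\varpi_k)$ is $1$ for $l=k$ and $0$ otherwise.
Put
\[
\rho=\sum_{k=1}^{d-1}\varpi_k,\qquad \eta=\frac{e_1-e_{r+1}}{r+1},\qquad Lz=z-\alpha_r(z)\eta .
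\]
The map $L$ is an automorphism of $V$.
Indeed, it is the identity on $V$ when $r=1$, and $\alpha_2(\eta)=1/3\neq1$ when $r=2$.
Choose a basis $z^1,\ldots,z^l$ of $V$ with every $\alpha_r(z^i)$ an even integer.
Choose $\beta\geq5(4+\max_{K}|b|)$ with $e^\beta$ rational.

Every letter will have $y_c=m\rho+z_c$, where $m$ is a large even integer, and a weight $p_c>0$.
\begin{itemize}
\item The letter $A$ has $z_A=0$ and $p_A=1$.
\item Class $r$ has $J=2^{l+1}$ digits, indexed by $(\sigma_0,\ldots,\sigma_l)\in\{\pm1\}^{l+1}$, with $z_c=\sum_{i\geq1}\sigma_iz^i$ and $p_c=e^{\sigma_0\beta}$.
\item If $r=2$, class $1$ has a single digit $B$, with $z_B=0$ and $p_B=1$.
Its address is $*_1BB\cdots$.
\item The start letter $*_k$ has $z_c=\varpi_k$ and $p_c=\varepsilon$, where $\varepsilon\in(0,1)$ is a small rational number.
\item The letters of class $\infty$ have $z_c=0$ and equal weights of total mass $1$.
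Once $R$ is fixed, they are chosen by Lemma \ref{lem:zariski} to generate a Zariski dense semigroup.
\end{itemize}
The parity condition \eqref{eq:parity} holds.
We let $\mu$ be the normalisation of $\sum_cp_c\delta_{g_c}$.
It satisfies A1 and A2, and also A3 by Proposition \ref{prop:formula}.
The parameters will be fixed in the order $m$, $R$, the address of class $r$, $\varepsilon$.

Set
\[
x_*=m(\rho-\eta)\log R,\qquad \Phi(s)=\phi(s)+s(x_*),\qquad
Z_n(s)=\sum_{|w|=n}p(w)\,e^{s(\kappa(g_w))},
\]
where $p(w)$ is the product of the weights of the letters of $w$.
For $r=2$ we have $\alpha_k(\rho-\eta)\geq2/3$ for all $k$, which gives the last assertion of the theorem.
With $c_*=\log\sum_cp_c$, it remains to prove that
\begin{gather}
\sup_{s\in\cS}\ \sum_{n\geq1}e^{h(n)-n\Phi(s)}Z_n(s)<\infty,\label{eq:upper}\\
\limsup_{n\to\infty}\frac1n\log Z_n(s)\geq\Phi(s)\qquad(s\in\cS).\label{eq:lower}
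\end{gather}

\medskip
\emph{Step 2: the choice of $m$.}
For $s\in\cS$ put
\[
\gamma_k=m\tau_k\log R,\qquad
a=\phi(s)-m\,s(\eta)\log R=\phi(s)+\frac{\gamma_1+\cdots+\gamma_r}{r+1}.
\]
The normalised weight of a letter is
\[
W(c)=p_cR^{s(y_c)}e^{-\Phi(s)}=p_cR^{s(z_c)}e^{-a}.
\]
By Proposition \ref{prop:formula}, the normalised weight $p(w)e^{s(\kappa(g_w))-n\Phi(s)}$ of a word $w=c_1\cdots c_n$ equals
\begin{equation}\label{eq:weight}
\prod_{i=1}^nW(c_i)\ \prod_{k=1}^r\ \prod_{k\text{-junctions}}e^{\gamma_k\min(D,H)/m}
\end{equation}
up to a factor between $C_1^{-N(w)}$ and $C_1^{N(w)}$.
Here $C_1\geq1$ does not depend on $R$, $\varepsilon$ or $s\in\cS$.

Put $a_1=a$ and, if $r=2$, $a_2=2a-\gamma_1$.
Up to terms bounded independently of $m$ and $R$, the numbers $a_1$ and $\gamma_1-a_1$ equal $\gamma_1/2$ when $r=1$.
When $r=2$, the numbers $a_1$, $\gamma_1-a_1$, $a_2$, $\gamma_2-a_2$ equal, up to such terms,
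\[
\frac{\gamma_1+\gamma_2}3,\qquad\frac{2\gamma_1-\gamma_2}3,\qquad\frac{2\gamma_2-\gamma_1}3,\qquad\frac{\gamma_1+\gamma_2}3 .
\]
By admissibility and compactness, we can thus fix $m$ so that, for all large $R$, all $s\in\cS$ and $1\leq k\leq r$,
\begin{equation}\label{eq:margins}
\min(a_k,\gamma_k-a_k)\geq\Big(3+\max_c|s(z_c)|\Big)\log R .
\end{equation}
We also take $m$ so large that $\alpha_k(y_c)\geq2$ for all letters and all $k$, and that
\[
n_c:=\alpha_r(y_c)/m\in[\tfrac12,2]\quad\text{for all digits $c$ of class $r$.}
\]
From \eqref{eq:margins} and the identity $a-a_2=\gamma_1-a_1$ we get
\begin{equation}\label{eq:small}
\sum_cW(c)=O(R^{-3}),\qquad\text{and, if }r=2,\quad e^{a_2}\sum_{c\text{ of class }1}W(c)\leq2R^{-3}.
\end{equation}

For a digit $c$ of class $r$ put $t_c=1+rn_c\in[1,5]$.
We have $\gamma_r-a_r=\gamma_1+\cdots+\gamma_r-ra=a-(r+1)\phi(s)$ and $m(n_c-1)=\alpha_r(z_c)$.
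Substituting the definition of $a$ gives the identity
\begin{equation}\label{eq:identity}
(\gamma_r-a_r)n_c+\log W(c)=\log p_c+s(Lz_c)\log R-t_c\,\phi(s).
\end{equation}

\medskip
\emph{Step 3: the address.}
Let $(k_i)$ be a sequence in $K$ of which every point of $K$ is a limit point.
Let $\Gamma:[0,\infty)\to\R\times V$ start at $0$ and have velocity $k_1$ on $[0,1)$ and $k_i$ on $[i!,(i+1)!)$.
Then $\Gamma(t)\in tK$, and every point of $K$ is a limit point of $\Gamma(t)/t$ as $t\to\infty$.
Put $\widetilde\Gamma(t)=\Gamma(t)-(4h(t),0)$.

We choose the digits $c^1,c^2,\ldots$ of the address of class $r$ so that, with $T_U=t_{c^1}+\cdots+t_{c^U}$,
\begin{equation}\label{eq:address}
\sum_{i=1}^U\big(\log p_{c^i},\,(\log R)Lz_{c^i}\big)=\widetilde\Gamma(T_U)+O_R(1)\qquad(U\geq0).
\end{equation}
To do so, use the basis $Lz^1,\ldots,Lz^l$ of $V$.
Each new digit changes the first coordinate of the left side by $\pm\beta$ and each other coordinate by $\pm\log R$, and the signs can be chosen freely.
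For large $R$, a coordinate of $\widetilde\Gamma$ varies by no more than the corresponding step size during a time interval of length $5$.
In each coordinate we choose the sign $+$ if the current sum is at most the current target, and $-$ otherwise.
By induction, the error never exceeds twice the step size.
This proves \eqref{eq:address}.

Put $N_U=n_{c^1}+\cdots+n_{c^U}$, so that $T_U=U+rN_U$, and define
\[
F_U(s)=e^{(\gamma_r-a_r)N_U}\prod_{i=1}^UW(c^i).
\]
Extend $s$ to $\R\times V$ by $\bar s(b,x)=b+s(x)$.
By \eqref{eq:identity} and \eqref{eq:address},
\[
\log F_U(s)=\bar s(\Gamma(T_U))-T_U\phi(s)-4h(T_U)+O_R(1).
\]
The properties of $\Gamma$, and the bound $T_{U+1}-T_U\leq5$, now give for all $s\in\cS$
\begin{equation}\label{eq:F}
F_U(s)\leq C_Re^{-4h(T_U)},\qquad\limsup_{U\to\infty}\frac{\log F_U(s)}{T_U}=0 .
\end{equation}

\medskip
\emph{Step 4: the upper bound.}
Cut each word between consecutive runs, except at the $k$-junctions whose second run begins with $*_k$.
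We call the pieces \emph{blocks}.
A block has at most three runs.
At a junction that has been cut we have $H=0$, so \eqref{eq:weight} is multiplicative over blocks.
Since $h$ is subadditive, the series in \eqref{eq:upper} is at most $\sum_{j\geq1}(C_1^3\Sigma)^j$.
Here $\Sigma$ is the sum, over all possible blocks $w$, of \eqref{eq:weight} multiplied by $e^{h(|w|)}$.
It suffices to make $\Sigma\leq1/(2C_1^3)$.

By \eqref{eq:small} and $h(n)\leq n$, the blocks with one run contribute $O(R^{-3})$.
We fix $R$ so large that this is at most $1/(4C_1^3)$ and all previous requirements hold.
We shall show that the other blocks contribute at most $C_R\,\varepsilon$, with $C_R$ independent of $\varepsilon$ and $s$.
Then \eqref{eq:upper} follows by taking $\varepsilon$ small.

We use the following bound.
If $\min(u,\gamma-u)\geq3$, $N\geq0$ and $\theta\in\{1,2\}$, then
\begin{equation}\label{eq:geom}
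\sum_{n\geq0}e^{-un+\gamma\min(n,N)+\theta h(n)}\leq4\,e^{(\gamma-u)N+\theta h(N)} .
\end{equation}
Indeed, the exponent on the left is at most the one on the right minus $|n-N|$.

Let $r=1$.
A block with two runs has the form $A^T*_1c^1\cdots c^Uw'$, where $U$ is maximal and $w'$ is a word of class $1$.
At its junction, $\min(D,H)/m\leq\min(T,N_U)+2$.
The start letter contributes a factor $C_R\,\varepsilon$.
The sum over $w'$ is bounded, by \eqref{eq:small}.
Summing over $T$ with \eqref{eq:geom}, we bound the total contribution by
\[
C_R\,\varepsilon\sum_{U\geq0}F_U(s)\,e^{h(N_U)+h(U)} .
\]

Let $r=2$.
A block with at least two runs can be written as
\[
A^T\,[*_1]\,B^S\,w''\,[*_2]\,c^1\cdots c^U\,w' ,
\]
where $T,S,U\geq0$, the words $w''$ and $w'$ have classes $1$ and $2$, and at least one of the bracketed letters is present.
We take $S$ and $U$ maximal, except that for a block with no run of class $0$ we take $T=S=0$ and let $w''$ be the whole run of class $1$.
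The junctions contribute at most
\[
C_R\exp\big(\gamma_1\min(T,S)+\gamma_2\min(S+|w''|,N_U)\big),
\]
and the bracketed letters at most $C_R\,\varepsilon$.
We bound $h$ of the length of the block by $h(T)+h(S)+h(U)+|w''|+|w'|+2$.

By \eqref{eq:geom}, the sum over $T$ is at most $4e^{(\gamma_1-a)S+h(S)}$.
Multiplied by $W(B)^Se^{h(S)}$, this becomes $4e^{-a_2S+2h(S)}$.
A second use of \eqref{eq:geom}, with $n=S+|w''|$, bounds the sum over $S$ by
\[
16\,e^{a_2|w''|}\,e^{(\gamma_2-a_2)N_U+2h(N_U)} .
\]
The sums over $w''$ and $w'$ are bounded, by the two estimates in \eqref{eq:small}.
So the total contribution is at most
\[
C_R\,\varepsilon\sum_{U\geq0}F_U(s)\,e^{2h(N_U)+h(U)} .
\]

In both cases, \eqref{eq:F} and $T_U\geq\max(U,N_U)$ bound the general term by $C_Re^{-h(U)}$, which is $O_R(U^{-2})$.
This proves \eqref{eq:upper}.

\medskip
\emph{Step 5: the lower bound.}
Let $T=\lceil N_U\rceil$ and consider the word
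\[
A^T*_1c^1\cdots c^U\quad(r=1),\qquad A^T*_1B^T*_2c^1\cdots c^U\quad(r=2).
\]
It has $r+1$ runs and length $T_U+O(1)$.
At each of its junctions, $\min(D,H)\geq mN_U$.
By \eqref{eq:weight}, its normalised weight is at least a positive constant, independent of $U$, times
\[
e^{(\gamma_1+\cdots+\gamma_r-ra)N_U}\prod_{i=1}^UW(c^i)=F_U(s).
\]
The second assertion in \eqref{eq:F} now gives \eqref{eq:lower}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:pressure}, \ref{thm:coeff} and \ref{thm:cartan}}

When $r=1$ we identify $V$ with $\R$ through $\omega_1$.
We also identify $s\in\R$ with $s\omega_1$, so that $\Lambda(s)=\Lambda_\fa(s\omega_1)$, and we put $q_*=\omega_1(x_*)$.

\begin{proof}[Proof of Theorem \ref{thm:pressure}]
Apply Theorem \ref{thm:general} with $r=1$.
Take for $K$ the closed convex hull of the pairs $(b,x)$ such that $s\mapsto b+sx$ is a supporting line of $\phi$ at a point of $\cS$.
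\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cartan}]
Replace $\psi$ by $\psi-t(\omega_1+\cdots+\omega_{d-1})$ with $t$ large.
Then all subgradients of $\psi$ at points of $Q$ lie in the interior of a compact set $\cS$ of forms that are admissible for $r=2$.
Let $K$ be the convex hull of $\{(-\psi(x),x):x\in Q\}$, and apply Theorem \ref{thm:general} with $x_*$ so large that $x_*+Q\subset\fa^{++}$.

Let $x\in Q$ and let $s$ be a subgradient of $\psi$ at $x$.
Then $\phi(s)=s(x)-\psi(x)$, and $\phi(s')\geq s'(x)-\psi(x)$ for all $s'$.
Hence the concave function $s'\mapsto s'(x_*+x)-\Lambda_\fa(s')$ has a local maximum at $s$, with value $\psi(x)+c_*$.
This maximum is global, so
\begin{equation}\label{eq:legendre}
\Lambda_\fa^*(x_*+x)=s(x_*+x)-\Lambda_\fa(s)=\psi(x)+c_* .
\end{equation}
Returning to the original $\psi$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
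Let $Q'$ be a compact interval containing $Q$ in its interior, such that $\psi$ is strictly decreasing near $Q'$.
The subgradients of $\psi$ on $Q'$ lie in the interior of a compact interval $\cS\subset(-\infty,0)$.
The argument leading to \eqref{eq:legendre}, now with $r=1$, gives $\Lambda^*(q_*+q)=\psi(q)+c_*$ on $Q'$.

By A3, $\log|G_n^{i,j}|-\log\|G_n\|$ is bounded.
So the large deviation principle for the norm, and the continuity of $\Lambda^*$ at $q_*+q$, give the lower bound in \eqref{eq:coeffLDP} for $q\in Q$.
Let $s<0$ be a subgradient of $\psi$ at $q$.
By Markov's inequality and Theorem \ref{thm:general},
\[
\PP\big(\log|G_n^{i,j}|\leq n(q_*+q)\big)\leq Ce^{-ns(q_*+q)}\,\E\|G_n\|^s\leq C'e^{-n\Lambda^*(q_*+q)-h_n}.
\]
This is \eqref{eq:coeffslow}, and it implies the upper bound in \eqref{eq:coeffLDP}.
\end{proof}

\section{Proof of non-computability}

We prove Theorem \ref{thm:undec} by replacing the prescribed address with one that the matrices compute.

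\subsection{Tag systems}

A tag system consists of a finite set of symbols and a word $\pi(\mathsf a)$ for each symbol $\mathsf a$.
One step transforms a word $\mathsf a\mathsf a'q$ into $q\,\pi(\mathsf a)$, and we say that $\mathsf a$ is \emph{read}.
Cocke and Minsky \cite{CM64} proved that tag systems simulate Turing machines, the states of the machine being represented by symbols that are read.
Apply this to a universal machine which keeps running after reaching its final state.
We obtain a fixed tag system, a symbol $\sharp$ and a computable sequence of initial words $q^0$ such that the process never stops, and it is undecidable for which of these words $\sharp$ is eventually read.

We make two changes.
First, we add a symbol $\circ$ with $\pi(\circ)={\circ}{\circ}{\circ}{\circ}$, and append ${\circ}{\circ}{\circ}{\circ}$ to $q^0$ and to every other production.
Blocks of even length do not affect which original symbols are read.
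Now all productions and all words reached have length at least $4$.

Second, let $K'$ bound the lengths of the productions of the symbols other than $\sharp$, and replace $\pi(\sharp)$ by $\sharp^{K}$, with $K>2K'$ even.
This changes nothing until $\sharp$ is first read.
If that happens, then the proportion of $\sharp$ among the first $U$ symbols read tends to $1$ along a subsequence.
To see this, call $q^0$ generation $0$, and let generation $i+1$ consist of the productions of the symbols read in generation $i$.
From one generation to the next, the number of $\sharp$ read is multiplied by at least $K/2$, and the number of other symbols read by at most $K'$.

\subsection{The matrices}

Label the symbols $1,\ldots,b$.
Take $d=4$, $r=1$, $J=b(b+2)$, the rational frames of Lemma \ref{lem:frames}, $m=16$, and a large integer $R$.
Put $\nu_{2t}=(b+1)R^{-mt}$ and $\nu_{2t+1}=R^{-mt}$ for $t\geq0$, and let $f_0,f_1$ be the standard basis of $\R^2$.
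Encode a word $q=q_0\cdots q_{l-1}$ by
\[
x(q)=\sum_iq_i\nu_i\in\Q,\qquad z(q)=R^{-m(\lfloor l/2\rfloor-1)}f_{l\bmod2}\in\Q^2 .
\]

The digits are the pairs of symbols $c=(\mathsf a,\mathsf a')$, with the distinct values $j_c=(b+1)\mathsf a+\mathsf a'$.
Write $\pi(\mathsf a)=\pi_0\cdots\pi_{n-1}$.
Define a linear form $\ell_c$ and an invertible matrix $Z_c$ on $\R^2$ by
\[
\ell_c(f_\epsilon)=\sum_i\pi_i\nu_{\epsilon+i},\qquad
Z_cf_\epsilon=R^{-m(\lfloor(\epsilon+n)/2\rfloor-1)}f_{(\epsilon+n)\bmod2}\qquad(\epsilon=0,1).
\]
Then $\|\ell_c\|=O(1)$ and $\|Z_c\|\leq R^{-m}$.
On $\R^4=\R\times\R\times\R^2$ set
\[
T_c(v_1,v_2,v')=\big(R^m(v_1-j_cv_2)+\ell_c(v'),\ v_2,\ Z_cv'\big).
\]
If $q$ begins with the pair $c$, then $x(q)=j_c+O(1/R)$.
Moreover, $T_c$ sends $(x(q),1,z(q))$ to $(x(q^+),1,z(q^+))$, where $q^+$ is the next word of the process.

By Lemma \ref{lem:frames}, $P_1^{-1}P_0e_1$ is proportional to $(0,1,\zeta)$ with $\zeta\in\Q^2\setminus\{0\}$.
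Let $Z_*$ be the rational direct similarity of $\R^2$ that sends $\zeta$ to $z(q^0)$, so that $\|Z_*\|=O(R^{-m})$.
Put
\[
T_*(v_1,v_2,v')=\big(R^{m+1}v_1+x(q^0)v_2,\ v_2,\ Z_*v'\big).
\]

We take $M_*=R^{-m-1}T_*$.
For a digit $c=(\mathsf a,\mathsf a')$ we take $M_c=R^{-m}T_c$ if $\mathsf a\neq\sharp$, and $M_c=R^{-5m/4}T_c$ if $\mathsf a=\sharp$.
We take $M_A=\mathrm{diag}(1,R^{-m},R^{-2m},R^{-3m})$.
The letters of class $\infty$ have $M_c=M_Au_c$, with $u_c$ rational and close to the identity; by Lemma \ref{lem:zariski} they can be chosen to generate a Zariski dense subsemigroup of $GL(4,\R)$.
As before, $g_c=P_XM_cP_X^{-1}$.
Only $g_*$ depends on $q^0$, and it is computable from $q^0$.

The address is $*\,c^1c^2\cdots$, where $c^i$ is the pair deleted at step $i$ of the process started from $q^0$.
The depth of a junction is $m$ times the length of its first run.
Its match is $mt+1$ if the common prefix has length $t\geq1$, and $0$ otherwise.

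\begin{lemma}\label{lem:tag}
For large $R$, with $C_0$ independent of $R$ and $q^0$, the estimate \eqref{eq:formula} holds for $k=1$ with
\[
\chi_1(w)=-\frac m4\,n_\sharp(w)-\sum_{\text{junctions}}\min(D,H),
\]
where $n_\sharp(w)$ is the number of digits of $w$ whose first symbol is $\sharp$.
\end{lemma}

\begin{proof}
Classes $0$ and $\infty$ are treated as in Section \ref{sec:formula}.
For a run of class $1$, the proof of Proposition \ref{prop:formula} with $k=1$ uses only the estimates on the norm and on the direction in Lemma \ref{lem:run}.
We check that these remain true.

Put $x=v_1/v_2$ and $z=v'/v_2$.
The coordinate $v_2$ is multiplied by an exact power of $R$ at each step.
The vector $z$ is $O(1)$ at the start of the run and $O(1/R)$ afterwards.
Each letter acts on $x$ by \eqref{eq:affine}, with exponent $m$ for a digit and $m+1$ for $*$, and with $j_c$ perturbed by $O(1/R)$, where $j_*=0$.
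Hence \eqref{eq:escape} holds, and with it the required part of Lemma \ref{lem:run}(1).

At a junction, the run starts from $|x_0|\asymp R^{-D}$ and $z_0=\zeta+O(R^{-D})$.
Let $(\xi_i,\zeta_i)$ be the orbit of $(0,\zeta)$ along the address.
For $i\geq1$ it encodes the successive words of the process, so \eqref{eq:xi} holds.
As long as the run follows the address, we have $z_i-\zeta_i=O(R^{-D})$, and
\[
x_1-\xi_1=R^{m+1}x_0,\qquad x_{i+1}-\xi_{i+1}=R^m(x_i-\xi_i)+O(R^{-D})\quad(i\geq1).
\]
Therefore $|x_t-\xi_t|\asymp R^{H-D}$, which replaces \eqref{eq:track}.
The rest of the proof of Lemma \ref{lem:run}(2) is unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{thm:undec}}

Give mass $p=1/(2b^2+4)$ to each of $g_A$, $g_*$ and the $b^2$ digits, and spread the remaining mass $1/2$ uniformly over class $\infty$.
This law has the form $(1-p)\mu_0+p\delta_{g_*}$, where $\mu_0$ does not depend on $q^0$.
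We fix $R$ so large that $C_0\leq R^{1/2}$ and $\log R+\log p>2$.

Suppose that $\sharp$ is never read.
Consider a junction whose first run has length $T$ and whose common prefix has length $t$.
Then $\min(D,H)\leq\frac m2(T+t)+\frac12$.
The digits counted by $n_\sharp(w)$ are not among these $T+t$ letters.
So Lemma \ref{lem:tag} gives $\|g_w\|\geq R^{-(m/2+1)n}=R^{-9n}$ for every word of length $n$, and
\[
\Lambda(-1)\leq9\log R,\qquad\lambda_{\min}\geq-9\log R .
\]

Suppose that $\sharp$ is read.
The word $w=A^U*c^1\cdots c^U$ has length $n=2U+1$ and two runs.
Along a subsequence, $\chi_1(w)=-\frac54mU+o(U)$, so that $\|g_w\|\leq R^{-10n+o(n)}$.
This word has probability $p^n$.
Hence
\[
\Lambda(-1)\geq10\log R+\log p>9\log R+2,\qquad\lambda_{\min}\leq-10\log R<-9\log R-2 .
\]

An approximation of either quantity with error at most $1$ would thus decide whether $\sharp$ is read, which is impossible. \qed

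\end{document}
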